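\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem \ref{thm:four}}
\newtheorem*{thmB}{Theorem \ref{thm:all}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Shannon's Theorem fails for Euclidean Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every rank $r\ge 4$ we construct a uniform Euclidean oriented matroid with an element that is adjacent to fewer than $r$ mutations. In rank $4$ their number is three, which is the minimum possible.
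\end{abstract}

\maketitle

\section{Introduction}

Consider an arrangement of $n>r$ hyperplanes in general position in real projective space of dimension $r-1$. By a theorem of Shannon~\cite{Sh}, each hyperplane bounds at least $r$ simplicial cells, and there are at least $n-r$ simplicial cells that it does not bound. In an oriented matroid the simplicial cells are called mutations. For $r=3$ the first bound holds for pseudolines as well, as Levi~\cite{Le} had shown long before. In higher rank it is lost. Roudneff and Sturmfels~\cite{RS} found eight pseudoplanes one of which is adjacent to only three mutations. Richter-Gebert~\cite{RG}, Bokowski and Rohlfs~\cite{BR} and Hall~\cite{Ha} constructed oriented matroids with an element adjacent to no mutation, and recently Gu and Knauer~\cite{GK} gave a non-uniform oriented matroid without any simplicial cell.

Simplicial cells are found by sweeping. The oriented matroids in which sweeping is always possible are the \emph{Euclidean} ones of Edmonds, Fukuda and Mandel~\cite{Fu,Ma}, that is, those in which no program has a directed cycle. Mandel~\cite{Ma} proved that Euclideanness forces a mutation at every element, see also~\cite{KM}, and none of the examples above is Euclidean (for the first one see~\cite{FMO}). Wilhelmi~\cite{Wi} improved Mandel's bound to three mutations per element in every connected Euclidean oriented matroid of rank at least $3$. He also obtained Shannon's bound for uniform Euclidean oriented matroids of rank $4$ with an additional intersection property. He left open whether Euclideanness alone implies Shannon's bound, noting that no counterexample was known. We show that it does not.

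\begin{theorem}\label{thm:four}
There is a uniform Euclidean oriented matroid of rank $4$ on $13$ elements in which some element is adjacent to exactly three mutations.
\end{theorem}

So Wilhelmi's lower bound is sharp in rank $4$. Section~\ref{sec:two} fixes the notation and collects what we need on mutations, programs and lexicographic extensions. In Section~\ref{sec:three} we prove Theorem~\ref{thm:four}. We take three real arrangements which differ only in the position of one plane, and let their chirotopes vote. The majority has the three mutations that we want. It is Euclidean because a directed cycle in one of its programs would already be present in one of the three real arrangements. From this example we derive counterexamples in all remaining ranks.

\begin{theorem}\label{thm:all}
For every $r\ge 5$ there is a uniform Euclidean oriented matroid of rank $r$ on $2r+7$ elements in which some element is adjacent to at most $r-1$ mutations.
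\end{theorem}

The proof is given in Section~\ref{sec:four}. We raise the rank by lexicographic extensions of the dual, which keep us in the Euclidean class by a theorem of Hochst\"attler and Wilhelmi~\cite{HW}. In general such a step may create many mutations, whereas we can afford only one. We therefore prepare the example by replacing two of its planes with a long sequence of almost equal planes. By duality it follows that the second bound of Shannon fails for Euclidean oriented matroids, too.

\section{Preliminaries}\label{sec:two}

Our reference for oriented matroids is~\cite{BLSWZ}. From now on all oriented matroids are uniform, of rank $r\ge2$, and have more than $r$ elements. We describe them by chirotopes $\chi$. A set which appears as an argument of $\chi$ is understood to carry a fixed order.

\subsection{Vertices, lines and mutations}

We call the cocircuits \emph{vertices}. The zero set $Z=z(X)$ of a vertex $X$ has $r-1$ elements, and $X_e=\chi(Z,e)$ up to a global sign. A \emph{line} is a set $\Lambda$ of $r-2$ elements. Two further elements $y,y'$ are \emph{neighbours} on $\Lambda$ if
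\[ \chi(\Lambda,y,e)\,\chi(\Lambda,y',e) \]
is the same for all $e\notin\Lambda\cup\{y,y'\}$. In a real projective arrangement this says that the hyperplanes $y$ and $y'$ meet the line in consecutive points.

\begin{definition}
A set $\Delta$ of $r$ elements is a \emph{mutation} if the vertices $X^y$ with $z(X^y)=\Delta\setminus y$, for $y\in\Delta$, can be signed so that they all agree outside $\Delta$. We call $X^y$ the vertex of $\Delta$ \emph{opposite} $y$, and the composition $S$ of these vertices the \emph{tope} of $\Delta$. The elements of $\Delta$ are \emph{adjacent} to the mutation.
\end{definition}

The tope is unique up to sign. The topes of mutations are exactly the simplicial topes, see~\cite{RS} and \cite{BLSWZ}, Section 7.3.

\begin{prop}\label{prop:mut}
Let $\Delta$ be a set of $r$ elements of an oriented matroid $\cO$.
\begin{enumerate}
\item Fix $y\in\Delta$. Then $\Delta$ is a mutation if and only if $y$ and $y'$ are neighbours on the line $\Delta\setminus\{y,y'\}$ for every $y'\in\Delta\setminus y$.
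\item If $\Delta$ is a mutation, $R\subset\Delta$ and $D\cap\Delta=\emptyset$, then $\Delta\setminus R$ is a mutation of $\cO/R\setminus D$, with the restricted tope.
\item If $\Delta$ is a mutation with tope $S$, $y\in\Delta$ and $e\notin\Delta$, then $S_yS_e=\chi(\Delta)\chi(\Delta')$, where $\Delta'$ arises from $\Delta$ by putting $e$ in the place of $y$.
\item If $\Delta$ is a mutation with tope $S$, then its complement is a mutation of the dual $\cO^*$. Its tope equals $-S$ on $\Delta$ and $S$ outside $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
The condition in (i) says that $X^y$ and $X^{y'}$ agree outside $\Delta$ up to sign. Statement (ii) follows by restricting the vertices, and both sides of (iii) equal $X^y_yX^y_e$. For (iv) let $e\notin\Delta$. By orthogonality, the circuit with support $\Delta\cup e$ and sign $S_e$ at $e$ equals $-S$ on $\Delta$. These circuits are the vertices of the complement of $\Delta$ in $\cO^*$.
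\end{proof}

An oriented matroid on an ordered set is \emph{alternating} if $\chi=+$ on all tuples listed in this order. If a vertex $X$ of it is non-zero on $e$ and $e'$, then $X_eX_{e'}=(-1)^m$, where $m$ is the number of zeros of $X$ between $e$ and $e'$. The following fact is well known.

\begin{prop}\label{prop:alt}
Every mutation of an alternating oriented matroid is an interval of the cyclic order.
\end{prop}

\begin{proof}
Otherwise there are $e,e'\notin\Delta$ and $y,y'\in\Delta$ such that exactly one of $y,y'$ lies between $e$ and $e'$. Then $X^y_eX^y_{e'}\ne X^{y'}_eX^{y'}_{e'}$.
\end{proof}

\subsection{Euclidean oriented matroids}

Let $e\ne f$ be elements of $\cO$. The graph of the \emph{program} $(\cO,e,f)$ consists of the vertices $X$ with $X_e=+$. Two of them form an edge on the line $\Lambda$ if they are conformal, $z(X)=\Lambda\cup y$ and $z(Y)=\Lambda\cup y'$. Let $W$ be the vertex obtained by eliminating $e$ between $-X$ and $Y$. The edge is directed from $X$ to $Y$ if $W_f=+$, and it is undirected if $W_f=0$. As $W_y=Y_y$, we have
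\begin{equation}\label{eq:dir}
W_f=\chi(\Lambda,y',y)\,\chi(\Lambda,y',e)\,\chi(\Lambda,e,y)\,\chi(\Lambda,e,f).
\end{equation}
A \emph{directed cycle} is a cycle which has a directed edge and traverses no edge against its direction. The sign $X_f$ is constant and non-zero on a directed cycle, so all its edges are directed. We call $\cO$ \emph{Euclidean} if none of its programs has a directed cycle. If $\cO$ is realized by linear forms $\ell_t$, then $\ell_f/\ell_e$ increases strictly along directed edges, hence $\cO$ is Euclidean.

We will use that the class of Euclidean oriented matroids is closed under reorientation, minors and duality, see \cite{BLSWZ}, Section 10.5, and the overview in~\cite{Wi}.

\subsection{Lexicographic extensions and runs}

Let $[e_1,\dots,e_r]$ be an ordered basis of $\cO$. The \emph{lexicographic extension} of $\cO$ by $h=[e_1,\dots,e_r]$ is the uniform oriented matroid with
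\begin{equation}\label{eq:lex}
\chi(h,Z)=\chi(e_i,Z),\qquad\text{where $i$ is minimal with } e_i\notin Z,
\end{equation}
see \cite{BLSWZ}, Section 7.2. We only need the case that all signs of the extension are positive.

\begin{theorem}[Hochst\"attler and Wilhelmi \cite{HW}]\label{thm:HW}
If $\cO$ is Euclidean, then so are its lexicographic extensions.
\end{theorem}

Repeating a lexicographic extension produces the following structure, which is close to the flags of inseparable elements in~\cite{RG}.

\begin{definition}
A sequence $s_1,\dots,s_n$ of elements is a \emph{run} if, for every $k$ and every set $R$ of $r-k$ elements outside the sequence, $\chi(s_{l_1},\dots,s_{l_k},R)$ has the same value for all $l_1>\dots>l_k$.
\end{definition}

\begin{prop}\label{prop:run}
Let $s_1,\dots,s_n$ be a run with $n\ge r$ which is not the whole ground set.
\begin{enumerate}
\item If a vertex $X$ is non-zero on $s_i$ and $s_j$, and vanishes on exactly $m$ elements of the run between them, then $X_{s_i}X_{s_j}=(-1)^m$.
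\item A mutation contained in the run consists of consecutive elements. Any other mutation meets the run in the union of an initial and a final segment, which may be empty.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), sort the arguments of $\chi(z(X),s_i)$ and $\chi(z(X),s_j)$. For (ii), let $\Delta$ be a mutation which meets the run. Choose $e$ outside the run, and in $\Delta$ if this is possible. Contract the other elements of $\Delta$ outside the run and restrict to $s_n,\dots,s_1,e$. Up to the sign of $\chi$ and the orientation of $e$, this minor is alternating. Now apply Propositions~\ref{prop:mut}~(ii) and~\ref{prop:alt}.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:three}

\begin{thmA}
There is a uniform Euclidean oriented matroid of rank $4$ on $13$ elements in which some element is adjacent to exactly three mutations.
\end{thmA}

\subsection{Sketch of proof}

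Regard the distinguished element $g$ as the plane at infinity. By Proposition~\ref{prop:mut}~(i), the mutations adjacent to $g$ correspond to the affine vertices which are first or last on each of their three lines. We call these vertices \emph{corners}.

In Subsection~\ref{sub:deg} we set up three families of four planes. Each family is parallel to one of three horizontal directions $p_1,p_2,p_3$. The highest and the lowest affine vertices lie on two horizontal triangles whose sides have these directions. In Subsection~\ref{sub:maj} we twist both triangles so that each side passes beyond the next one. This is the cyclic pattern familiar from the small non-Euclidean examples in~\cite{Fu,Ma,RS}. After the twist, the side with direction $p_i$ can have a corner near the triangle only at its forward end. That corner disappears if the four planes of the $i$-th family meet far out in direction $+p_i$ rather than $-p_i$. As $p_1+p_2+p_3=0$, a real plane at infinity can arrange this for any two of the families. The majority of the three resulting chirotopes does so for all three. We show in Subsection~\ref{sub:corners} that one corner per family remains, and we exclude directed cycles in Subsection~\ref{sub:cycles}.

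\subsection{A degenerate arrangement}\label{sub:deg}

We work in the four-dimensional space of all real vectors $(x_1,x_2,x_3,u,v)$ with $x_1+x_2+x_3=0$, and read the indices $1,2,3$ modulo $3$. Put
\[ w=u+v,\qquad \xi_i=x_{i+1}-x_{i+2}. \]
Let $p_i$ be the vector with $x_i=u=v=0$, $x_{i+1}=\frac12$ and $x_{i+2}=-\frac12$. Then $\xi_i(p_i)=1$, and $\xi_k(p_i)=-\frac12$ for $k\ne i$.

The ground set $E$ consists of $g$ and of three \emph{families} $G_i=\{a_i,b_i,c_i,d_i\}$. We write $H_i=G_i\cup\{g\}$. The elements $a_i,b_i$ are \emph{upper}, the elements $c_i,d_i$ are \emph{lower}, and the two elements of the same kind in a family are \emph{partners}. A subset of $E\setminus g$ is \emph{pure} if it lies in one family, and \emph{mixed} otherwise. For $t\in E\setminus g$ choose numbers $\kappa_t$ with
\begin{equation}\label{eq:kappa}
\tfrac32<\kappa_t<2,\qquad \kappa_{a_i}<\kappa_{b_i},\qquad \kappa_{c_i}<\kappa_{d_i},\qquad
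\frac{1+\kappa_{a_i}}{1+\kappa_{c_i}}\ne\frac{1+\kappa_{b_i}}{1+\kappa_{d_i}}.
\end{equation}
For example, the values $1.6,\ 1.7,\ 1.6,\ 1.8$ for $a_i,b_i,c_i,d_i$ will do. Define
\[ \varphi_t=\begin{cases}u-\kappa_tv&\text{if $t$ is upper,}\\ v-\kappa_tu&\text{if $t$ is lower,}\end{cases}
\qquad \bar\ell_t=x_i-\varphi_t\quad(t\in G_i),\qquad \bar\ell_g=w. \]

\begin{lemma}\label{lem:deg}
Any three of the forms $\bar\ell_t$, $t\in E$, are linearly independent. For a triple $Z$, let $q_Z$ span their common kernel.
\begin{enumerate}
\item For distinct $t,t'\in G_i$ the equation $\varphi_t=\varphi_{t'}$ holds for exactly one ratio $u:v$, and there $w\ne0$. Complementary pairs of $G_i$ give different ratios.
\item The forms vanishing at $p_i$ are those of $H_i$. So $q_Z$ is a multiple of $p_i$ if and only if $Z\subset H_i$.
\item If $Z$ is mixed, we can scale $q_Z$ to have $w=1$. Then $v=0$ if $Z$ contains two upper partners, $u=0$ if $Z$ contains two lower partners, and $u,v>0$ otherwise.
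\item A non-zero vector at which five of the forms vanish is a multiple of some $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\varphi_t=\varphi_{t'}$ means $v=0$ for upper partners and $u=0$ for lower partners. For $t$ upper and $t'$ lower it means
\begin{equation}\label{eq:cross}
\frac uv=\frac{1+\kappa_t}{1+\kappa_{t'}}\in\left(\tfrac56,\tfrac65\right).
\end{equation}
With \eqref{eq:kappa} this gives (i). It also shows that three forms of $H_i$ vanish only for $x_i=u=v=0$, which yields (ii) and the independence of these triples.

The form $w$ and two forms from different families are clearly independent. If $Z$ is mixed and has two elements in one family, independence and (iii) follow from the ratios just listed. Let $Z$ have one element in each family. As $x_1+x_2+x_3=0$, the common kernel is determined by $\sum_{t\in Z}\varphi_t=0$. For three upper elements $t,t',t''$, and for upper $t,t'$ and lower $t''$, this equation reads
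\begin{equation}\label{eq:sum}
3u=(\kappa_t+\kappa_{t'}+\kappa_{t''})v\qquad\text{and}\qquad(2-\kappa_{t''})u=(\kappa_t+\kappa_{t'}-1)v,
\end{equation}
respectively. The other two cases arise by exchanging $u$ and $v$. All coefficients are positive, and again we get independence and (iii).

Statement (iv) is clear for vectors with $u=v=0$. At any other vector, at most two forms of each family vanish. If $w=0$, at most one of each family does, by (i), so that there are at most four in total. If $w\ne0$ and five forms vanish, then they come from all three families, and two come from the same family. The first fact gives $uv>0$, and then the second gives $\frac56<u/v<\frac65$. But for such a ratio all $\varphi_t$ are non-zero and have the same sign, so no three of them sum to zero.
\end{proof}

\subsection{Three real arrangements and their majority}\label{sub:maj}

For small $\delta>0$ and $t\in G_i$ put
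\begin{equation}\label{eq:forms}
\ell_t=\begin{cases}x_i-u+\kappa_t(v+\delta\xi_i)+O(\delta^2)&\text{if $t$ is upper,}\\
x_i-v+\delta\xi_i+\kappa_t(u+\delta\xi_i)+O(\delta^2)&\text{if $t$ is lower,}\end{cases}
\end{equation}
and for $k=1,2,3$ put
\[ \ell^k_g=w-6\delta\xi_k. \]
The terms $O(\delta^2)$ stand for linear forms of norm at most $\delta^2$. We choose them generically, so that for each $k$ the twelve forms \eqref{eq:forms} together with $\ell_g^k$ realize a uniform oriented matroid $\cM^k$ on $E$. Let $\chi^k$ be its chirotope, with respect to a fixed orientation of the space. We let $\delta$ tend to $0$ along a sequence on which $\chi^1,\chi^2,\chi^3$ do not change. All three realizations then converge to the forms $\bar\ell_t$. By Lemma~\ref{lem:deg}, the common kernel of any triple $Z$ converges to the span of $q_Z$.

\begin{lemma}\label{lem:pure}
Let $Z\subset G_i$ be a triple. At the common zero of its forms $\ell_t$ with $\xi_i=1$ we have
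\[ \ell_g^k=\delta(\omega_Z+3)+O(\delta^2)\qquad\text{for both } k\ne i, \]
where $\omega_Z>-3$ is a constant. Among the four triples of $G_i$, the minimum of $\omega_Z$ is attained only at $\{a_i,b_i,c_i\}$.
\end{lemma}

\begin{proof}
For $\xi_i=1$ we have a non-singular linear system for $x_i,u,v$. Up to $O(\delta^2)$, its solution for $Z=\{a_i,b_i,t\}$ is $v=-\delta$ and $x_i=u=-\delta-\delta/(1+\kappa_t)$. For $Z=\{c_i,d_i,t\}$ it is $u=-\delta$, $v=-\delta+\delta/(1+\kappa_t)$ and $x_i=v-\delta$. Thus $w=\delta\omega_Z+O(\delta^2)$ with
\[ \omega_{\{a_i,b_i,t\}}=-2-\frac1{1+\kappa_t},\qquad \omega_{\{c_i,d_i,t\}}=-2+\frac1{1+\kappa_t}. \]
The claims follow from $\xi_k=-\frac12+O(\delta)$ and $\kappa_{c_i}<\kappa_{d_i}$.
\end{proof}

For an ordered quadruple $B$, let $\chi(B)$ be the majority of $\chi^1(B),\chi^2(B),\chi^3(B)$.

\begin{prop}\label{prop:maj}
The map $\chi$ agrees with $\chi^k$ on every quadruple not contained in $H_k$. It is the chirotope of a uniform oriented matroid $\cM$ of rank $4$ on $E$.
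\end{prop}

\begin{proof}
The three chirotopes agree on quadruples without $g$. By Lemma~\ref{lem:deg}~(iii) they also agree on $Z\cup g$ for mixed $Z$. On $Z\cup g$ with $Z\subset G_i$, the two chirotopes $\chi^k$ with $k\ne i$ agree by Lemma~\ref{lem:pure}. This proves the first statement.

A quadruple in $H_1$ and a quadruple in $H_2$ have at least seven elements together. So on any six elements $\chi$ coincides with $\chi^1$ or with $\chi^2$. Hence $\chi$ satisfies the three-term Grassmann--Pl\"ucker relations. For an alternating map which is non-zero on all quadruples of distinct elements this suffices, see \cite{BLSWZ}, Theorem 3.6.2.
\end{proof}

\subsection{The mutations adjacent to $g$}\label{sub:corners}

\begin{lemma}\label{lem:corners}
The mutations of $\cM$ adjacent to $g$ are the three sets $\{g,a_i,b_i,c_i\}$.
\end{lemma}

\begin{proof}
For a line $\Lambda\subset E\setminus g$ choose $k$ with $\Lambda\not\subset G_k$. Then $\cM/\Lambda=\cM^k/\Lambda$, so we can read off the order of the vertices on $\Lambda$ in the affine space $\ell_g^k=1$. We name these vertices by their zero sets. By Proposition~\ref{prop:mut}~(i), the set $Z\cup g$ is a mutation if and only if $Z$ does not lie between two other vertices on any of its three lines.

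In this affine space a mixed vertex $Z$ converges to $q_Z$. A mixed line carries only mixed vertices, and either of $u,v$ can be used as a coordinate on it and on its limit. On a line in $G_i$ we use the coordinate $\xi_i$. Its two pure vertices $Z$ have
\begin{equation}\label{eq:far}
\xi_i=\frac{1+o(1)}{\delta(\omega_Z+3)}\longrightarrow+\infty
\end{equation}
by Lemma~\ref{lem:pure}. We distinguish four cases.

\emph{Case 1: $Z\subset G_i$.} Any two triples of $G_i$ lie on a common line. By \eqref{eq:far}, the vertex $\{a_i,b_i,c_i\}$ is the last one on each of its lines, and every other triple of $G_i$ lies between it and a mixed vertex. This gives the three mutations of the lemma.

\emph{Case 2: $Z$ is mixed and $u,v>0$ at $q_Z$.} Suppose that $Z$ has elements of both kinds. Then it contains an upper element $t$ and a lower element $t'$ from different families. In the limit, the line $\{t,t'\}$ meets the partner of $t$ at $v=0$ and the partner of $t'$ at $u=0$. So $Z$ lies between these two vertices.

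If all elements of $Z$ are upper, then they belong to different families, and $u/v>\frac32$ at $q_Z$ by \eqref{eq:sum}. Take $t,t'\in Z$ with $t\in G_1$. In the limit, the line $\{t,t'\}$ meets the partner of $t$ at $v=0$, and it meets $c_1$ at a point with $0<u/v<\frac65$ by \eqref{eq:cross}. Again $Z$ lies in between. Three lower elements are treated symmetrically.

\emph{Case 3: $Z=\{a_i,b_i,t\}$ with $t\in G_j$ and $j\ne i$.} The limit of the line $\{a_i,b_i\}$ is given by $v=0$ and $x_i=u=1$. It meets the upper planes of $G_j$ at $x_j=1$ and those of the third family at $x_j=-2$. If $t$ is lower, then $q_Z$ has $x_j=-\kappa_t$, which is strictly between these values. Let $t$ be upper. If $j=i+1$, then $\xi_i=3$ at $q_Z$. So $Z$ lies between $\{a_i,b_i,a_{i+2}\}$, where $\xi_i\to-3$, and the pure vertices \eqref{eq:far}.

If $j=i+2$, then $\xi_i=-3$ and $\xi_j=3$ at $q_Z$. Here we use the mixed line $\{a_i,t\}$. It also contains the vertex $Z'=\{a_i,a_j,b_j\}$, which has the same limit $q_Z$. Subtracting the forms \eqref{eq:forms} of two partners, we find $v=-\delta\xi_i+O(\delta^2)=3\delta+o(\delta)$ at $Z$ and $v=-\delta\xi_j+O(\delta^2)=-3\delta+o(\delta)$ at $Z'$. At the vertex $\{a_i,t,c_i\}$ the coordinate $v$ has a positive limit. Thus $Z$ lies between $Z'$ and $\{a_i,t,c_i\}$.

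\emph{Case 4: $Z=\{c_i,d_i,t\}$ with $t\notin G_i$.} The difference of the forms of two lower partners gives $u=-\delta\xi_i+O(\delta^2)$. Hence the argument of Case 3 applies, with $u$ and $v$ as well as upper and lower exchanged.
\end{proof}

\subsection{Excluding directed cycles}\label{sub:cycles}

We call a vertex $X$ of $\cM$ \emph{$k$-special} if $z(X)\subset H_k$. Since two of the sets $H_k$ have only $g$ in common, for each edge there is at most one $k$ such that one of its ends is $k$-special. Proposition~\ref{prop:maj} and \eqref{eq:dir} imply the following.

\begin{prop}\label{prop:transfer}
A vertex of $\cM$ which is not $k$-special is a vertex of $\cM^k$. A directed edge of $(\cM,e,f)$ on a line $\Lambda$ is an edge of $(\cM^k,e,f)$ with the same direction, provided that neither end is $k$-special and $\Lambda\cup\{e,f\}\not\subset H_k$.
\end{prop}

Let $X$ be a vertex of $\cM$ and choose $k$ such that $X$ is not $k$-special. The unit vectors which represent $X$ in the realizations of $\cM^k$ converge to a multiple $q(X)$ of $q_{z(X)}$. For every $t$, the sign of $\bar\ell_t(q(X))$ is $0$ or $X_t$. Therefore $q(X)$ does not depend on $k$.

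\begin{lemma}\label{lem:euclid}
The oriented matroid $\cM$ is Euclidean.
\end{lemma}

\begin{proof}
Assume that $C$ is a directed cycle of $(\cM,e,f)$. The signs $X_e$ and $X_f$ are constant and non-zero on $C$, and $C$ is not a directed cycle of any $(\cM^k,e,f)$. For a vertex $X$ of $C$ put
\[ \rho(X)=\frac{|\bar\ell_f(q(X))|}{|\bar\ell_e(q(X))|}\in[0,\infty]. \]
If numerator and denominator both vanish, then five forms vanish at $q(X)$. So by Lemma~\ref{lem:deg}~(iv), $\rho(X)$ is defined unless $z(X)\cup\{e,f\}$ is one of the sets $H_i$. Suppose that a piece of $C$ is a directed path of some $(\cM^k,e,f)$ and that $\rho$ is defined at its two ends. Passing to the limit in the realizations, we see that $\rho$ increases weakly from its first to its last vertex if $X_f=+$ on $C$, and decreases weakly if $X_f=-$. Consequently, if we can cut $C$ into such pieces, then $\rho$ has the same value at all their ends.

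Our assumptions are invariant under shifting the indices of the families. So it suffices to consider three cases.

\emph{Case 1: $e\in G_i$ and $f\in G_j$ with $i\ne j$.} By Proposition~\ref{prop:transfer} every edge of $C$ is a directed edge of some $(\cM^k,e,f)$, so $\rho$ is constant on $C$. But $\rho=\infty$ at $i$-special vertices and $\rho=0$ at $j$-special vertices. Hence for some $k\in\{i,j\}$ there is no $k$-special vertex on $C$. Then $C$ is a directed cycle of $(\cM^k,e,f)$, a contradiction.

\emph{Case 2: $\{e,f\}=\{g,t\}$ with $t\in G_1$.} Let $X$ be a $k$-special vertex of $C$, where $k\in\{2,3\}$. Then $z(X)\subset G_k$, and $q(X)$ is a positive multiple of $X_g\,p_k$ by Lemma~\ref{lem:pure}. Thus $X_gX_t$ is the sign of $\bar\ell_t(p_k)=x_1(p_k)$, which is negative for $k=2$ and positive for $k=3$. As $X_gX_t$ is constant on $C$, for some $k\in\{2,3\}$ there is no $k$-special vertex on $C$. Since $t\notin H_k$, we obtain the same contradiction.

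\emph{Case 3: $G_1=\{e,f,t,t'\}$.} The only $1$-special vertex which may lie on $C$ is the vertex $W$ with $z(W)=\{g,t,t'\}$ and $W_e=+$. At all other vertices of $C$ the value $\rho$ is defined. Every edge of $C$ is a directed edge of $(\cM^2,e,f)$ or of $(\cM^3,e,f)$. If $W$ lies on $C$, then both edges at $W$ belong to $(\cM^2,e,f)$. It follows that $\rho$ is constant on $C\setminus W$.

As $C$ is not a directed cycle of $(\cM^2,e,f)$, it has a $2$-special vertex. From $\bar\ell_e(p_2)=\bar\ell_f(p_2)\ne0$ we conclude that $X_e=X_f$ on $C$ and that the constant value of $\rho$ is $1$. Hence
\begin{equation}\label{eq:level}
\varphi_e=\varphi_f\quad\text{at } q(X)\text{ for all } X\in C\setminus W.
\end{equation}
As $C$ is not a directed cycle of $(\cM^1,e,f)$ either, it contains $W$ or an edge on a line $\Lambda\subset\{g,t,t'\}$. In both cases some $X\in C\setminus W$ vanishes on two of the elements $g,t,t'$. At $q(X)$ we have $(u,v)\ne(0,0)$, since otherwise $x_1=0$ and $X$ would be $1$-special. Moreover, $w=0$ or $\varphi_t=\varphi_{t'}$ holds there. Together with \eqref{eq:level}, this contradicts Lemma~\ref{lem:deg}~(i).
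\end{proof}

Theorem~\ref{thm:four} follows from Proposition~\ref{prop:maj} and Lemmas~\ref{lem:corners} and~\ref{lem:euclid}.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:four}

\begin{thmB}
For every $r\ge 5$ there is a uniform Euclidean oriented matroid of rank $r$ on $2r+7$ elements in which some element is adjacent to at most $r-1$ mutations.
\end{thmB}

\subsection{Sketch of proof}

In the dual, we have to add $r-4$ elements while keeping the number of mutations which avoid $g$ small. We add all of them lexicographically next to $g$. In Subsection~\ref{sub:count} we bound the number of new mutations by the numbers of so-called exposed mutations in a sequence of contractions. For related descriptions of the mutations of a lexicographic extension see \cite{RG} and~\cite{Wi}. In Subsection~\ref{sub:run} we replace the planes $a_1$ and $b_1$ of $\cM$ by a run, without increasing the number of mutations adjacent to $g$. If the lexicographic extensions follow this run with alternating signs, then each contraction has at most one exposed mutation. This is shown in Subsection~\ref{sub:exposed}.

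\subsection{Mutations of repeated lexicographic extensions}\label{sub:count}

\begin{definition}
Let $e_0,e_1,e_2$ be distinct elements of an oriented matroid. A mutation $B$ with tope $T$ is \emph{exposed} for $(e_0,e_1,e_2)$ if $e_0\in B$ and $T_{e_1}=-T_{e_0}$, and if in the case $e_1\in B$ we also have $T_{e_2}=-T_{e_0}$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\cN$ have rank $m$, let $[e_0,\dots,e_{m-1}]$ be an ordered basis, and let $1\le j\le m-2$. Put $\cN_0=\cN$, and let $\cN_i$ be the lexicographic extension of $\cN_{i-1}$ by $h_i=[e_0,\dots,e_{m-1}]$. Let $\gamma_i$ be the number of mutations of $\cN/\{e_0,\dots,e_{i-2}\}$ which are exposed for $(e_{i-1},e_i,e_{i+1})$. If $\mu$ mutations of $\cN$ avoid $e_0$, then at most $\mu+\gamma_1+\dots+\gamma_j$ mutations of $\cN_j$ avoid $e_0$.
\end{lemma}

\begin{proof}
A mutation of $\cN_j$ which avoids $h_j$ is a mutation of $\cN_{j-1}$. So it is enough to prove that at most $\gamma_j$ mutations of $\cN_j$ contain $h=h_j$ and avoid $e_0$. We use induction on $j$, for all $\cN$ simultaneously.

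Let $B$ be such a mutation and $T$ its tope. By \eqref{eq:lex}, renaming $h$ as $e_0$ turns $\cN_j\setminus e_0$ into $\cN_{j-1}$, and the vertex opposite $h$ shows that $T_h=T_{e_0}$. Hence $B'=(B\setminus h)\cup e_0$ is a mutation of $\cN_{j-1}$, and its tope is the restriction of $T$.

Some vertex of $B$ has a zero set $h\cup Z$ with $e_1\notin Z$. From
\[ \chi(h,Z,e_0)=\chi(e_1,Z,e_0)=-\chi(e_0,Z,e_1)=-\chi(h,Z,e_1) \]
we get $T_{e_1}=-T_{e_0}$. If $e_1\in B$, there is also a vertex of $B$ with zero set $h\cup Z$, where $e_1\in Z$ and $e_2\notin Z$. The same computation with $e_2$ in the place of $e_1$ gives $T_{e_2}=-T_{e_0}$. So $B'$ is exposed for $(e_0,e_1,e_2)$. This settles the case $j=1$.

Let $j\ge2$ and $h'=h_{j-1}$. We claim that $h'\in B'$ and $e_1\notin B'$. Suppose that $h'\notin B'$. By \eqref{eq:lex}, the vertex of $B'$ opposite $e_0$ gives $T_{h'}=T_{e_0}$, while a vertex which vanishes on $e_0$ but not on $e_1$ gives $T_{h'}=T_{e_1}$. This contradicts $T_{e_1}=-T_{e_0}$. Next suppose that $B'=\{e_0,h',e_1\}\cup Z$, and take an element $y\notin B'$ of $\cN_{j-1}$. Proposition~\ref{prop:mut}~(iii) and \eqref{eq:lex} yield
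\[ T_{e_0}T_{e_1}=\chi(y,h',e_1,Z)\,\chi(e_0,h',y,Z)=\chi(y,e_0,e_1,Z)\,\chi(e_0,e_1,y,Z)=+, \]
which is the same contradiction.

Thus $B\setminus h=B'\setminus e_0$ is a mutation of $\cN_{j-1}/e_0$ which contains $h_{j-1}$ and avoids $e_1$. This contraction arises from $\cN/e_0$ by $j-1$ lexicographic extensions with the basis $[e_1,\dots,e_{m-1}]$. By induction it has at most $\gamma_j$ such mutations.
\end{proof}

\subsection{Replacing two planes by a run}\label{sub:run}

We return to the oriented matroid $\cM$ of Section~\ref{sec:three} and write $a,b,c$ for $a_1,b_1,c_1$. Let $F=E\setminus\{a,b\}$.

\begin{lemma}\label{lem:pair}
The numbers \eqref{eq:kappa} can be chosen so that $\cM$ has the following properties.
\begin{enumerate}
\item $\chi(a,Z)=\chi(b,Z)$ for all triples $Z\subset F$.
\item At most two vertices $X$ satisfy $X_b=0$ and $X_a=X_g=+$.
\end{enumerate}
\end{lemma}

\begin{proof}
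Let $Z\subset F$ be a triple other than $\{g,c,d_1\}$. The vector $q_Z$ does not depend on $\kappa_a$ and $\kappa_b$. The forms $x_1-u$ and $v$ do not both vanish at $q_Z$. Indeed, otherwise $\bar\ell_a$ and $\bar\ell_b$ would vanish there, and Lemma~\ref{lem:deg}~(iv) would give $Z\subset H_1$. So, if $\kappa_a$ avoids finitely many values, $\bar\ell_a=x_1-u+\kappa_av$ is non-zero at all these $q_Z$. Choose $\kappa_b>\kappa_a$ so close to $\kappa_a$ that \eqref{eq:kappa} holds and $\bar\ell_b$ has the same signs at these vectors. This proves (i) except for $Z=\{g,c,d_1\}$. That case follows from the others, because $\{g,a,b,c\}$ is a mutation, so that $a$ and $b$ are neighbours on the line $\{g,c\}$.

For (ii), let $X_b=0$, $X_a\ne0$ and $X_g=+$. Suppose that $Z=z(X)$ is neither $\{b,c,d_1\}$ nor $\{b,a_3,b_3\}$. Then $Z$ is mixed, and $X$ is represented by vectors converging to $q_Z$, at which
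\[ \ell_a=\ell_a-\ell_b=(\kappa_a-\kappa_b)(v+\delta\xi_1)+O(\delta^2). \]
If $v>0$ at $q_Z$, this is negative. Otherwise $Z=\{b,a_2,b_2\}$ by Lemma~\ref{lem:deg}~(iii). Then $\xi_1\to3$, $\xi_2\to-3$ and $v=-\delta\xi_2+O(\delta^2)$, so $v+\delta\xi_1=6\delta+o(\delta)$. In both cases $X_a=-$.
\end{proof}

We fix such a choice. As $c$ and $g$ are neighbours on $\{a,b\}$, we may reorient elements of $F\setminus g$ and change the sign of $\chi$ to achieve
\begin{equation}\label{eq:norm}
\chi(a,b,c,g)=\chi(a,b,c,e)=\chi(a,b,g,e)=+\qquad\text{for all } e\in F\setminus\{c,g\}.
\end{equation}
This does not affect Lemma~\ref{lem:pair}. Let $n\ge5$. We extend $\cM$ by $s_1,s_2,\dots,s_n$ in this order, each time lexicographically with the basis $[a,b,c,g]$, and then delete $a$ and $b$. The result is a uniform oriented matroid $\cP$ of rank $4$ on $n+11$ elements. It is Euclidean by Lemma~\ref{lem:euclid} and Theorem~\ref{thm:HW}.

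\begin{lemma}\label{lem:P}
The sequence $s_1,\dots,s_n$ is a run of $\cP$, and the following holds.
\begin{enumerate}
\item For $i>j$, the restriction of $\cP$ to $F\cup\{s_i,s_j\}$ becomes $\cM$ if we rename $s_i$ as $a$ and $s_j$ as $b$.
\item For $e\in F\setminus g$, the restriction of $\cP$ to $s_n,\dots,s_1,g,e$ is alternating in this order, up to the orientation of $e$.
\item At most three mutations of $\cP$ are adjacent to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l_1>\dots>l_k$ and $R\subset F$. Applying \eqref{eq:lex} to $s_{l_1},\dots,s_{l_k}$ in turn, we get
\[ \chi(s_{l_1},\dots,s_{l_k},R)=\chi(y_1,\dots,y_k,R), \]
where $y_1,\dots,y_k$ are the first $k$ elements of $a,b,c,g$ which are not in $R$. So we have a run. Statement (i) follows with Lemma~\ref{lem:pair}~(i). Statement (ii) follows with \eqref{eq:norm}, where $e$ has to be reoriented exactly if $e=c$.

Let $\Delta$ be a mutation adjacent to $g$. If it has three elements in the run, then $\Delta=\{s_3,s_2,s_1,g\}$ by (ii) and Proposition~\ref{prop:alt}. Otherwise $\Delta$ is a mutation of one of the copies of $\cM$ in (i). By Lemma~\ref{lem:corners} it is $\{g,a_2,b_2,c_2\}$, $\{g,a_3,b_3,c_3\}$ or of the form $\{g,s_i,s_j,c\}$. The last case is impossible, because $\chi(s_i,s_j,c,y)\,\chi(s_i,s_j,g,y)$ is positive for $y\in F\setminus\{c,g\}$ and negative for any third element $y$ of the run.
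\end{proof}

\subsection{The exposed mutations}\label{sub:exposed}

Let $\cN$ arise from the dual $\cP^*$ by reorienting the elements $s_l$ with $l$ even. It has rank $m=n+7$. We put $e_0=g$ and $e_l=s_l$ for $1\le l\le n$, and we complete these elements arbitrarily to an ordered basis $[e_0,\dots,e_{m-1}]$ of $\cN$. Let $\gamma_i$ be as in Lemma~\ref{lem:count}.

\begin{lemma}\label{lem:gamma}
We have $\gamma_i\le1$ for $1\le i\le n-4$.
\end{lemma}

\begin{proof}
Let $B$ be a mutation of $\cN/\{e_0,\dots,e_{i-2}\}$ which is exposed for $(e_{i-1},e_i,e_{i+1})$, and let $T$ be its tope. By Proposition~\ref{prop:mut}~(iv), its complement $\Delta$ is a mutation of $\cP\setminus\{e_0,\dots,e_{i-2}\}$ which avoids $e_{i-1}$. For its tope $S$ we have
\begin{equation}\label{eq:TS}
T_{s_l}=\begin{cases}(-1)^lS_{s_l}&\text{if } s_l\in\Delta,\\ (-1)^{l+1}S_{s_l}&\text{if } s_l\notin\Delta,\end{cases}
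\end{equation}
and $T_g=S_g$ if $i=1$.

Suppose that $s_i,s_{i+1}\notin\Delta$. Then $S_{s_i}=S_{s_{i+1}}$ by Proposition~\ref{prop:run}~(i). So $T_{s_i}\ne T_{s_{i+1}}$, and $B$ is not exposed. Hence $\Delta$ contains $s_i$ or $s_{i+1}$. Neither of them is among the last three elements of the run. We write $\Delta_l=\{s_l,s_{l+1},s_{l+2},s_{l+3}\}$. If $\Delta=\Delta_l$, then the vertex opposite $s_l$ and Lemma~\ref{lem:P}~(ii) show that
\begin{equation}\label{eq:const}
S\text{ is constant on those of } s_l,s_{l-1},\dots,s_1,g\text{ which have not been deleted.}
\end{equation}

First let $i\ge2$. The remaining run starts with $s_{i-1}\notin\Delta$. By Proposition~\ref{prop:run}~(ii), $\Delta$ is $\Delta_i$ or $\Delta_{i+1}$. For $\Delta=\Delta_i$, \eqref{eq:TS} and \eqref{eq:const} give $T_{s_i}=T_{s_{i-1}}$, so $B$ is not exposed. Only $\Delta_{i+1}$ is left.

Now let $i=1$. Then $g\notin\Delta$, and we may assume that $S_g=+$. The condition $T_{s_1}=-T_g$ says that $S_{s_1}=+$ if and only if $s_1\in\Delta$. If $s_1\notin\Delta$, then $\Delta=\Delta_2$ by Proposition~\ref{prop:run}~(ii), and \eqref{eq:const} violates this condition. So $s_1\in\Delta$ and $S_{s_1}=+$.

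Suppose that $s_2\notin\Delta$. The vertex opposite $s_1$ shows that $S_{s_2}=S_{s_1}=+$. Thus the other three vertices $X$ of $\Delta$ satisfy $X_{s_1}=0$ and $X_{s_2}=X_g=+$. None of them vanishes on a second element of the run. Otherwise its zero set would lie in one of the alternating restrictions of Lemma~\ref{lem:P}~(ii), which would force $X_{s_2}=-X_g$. Hence they give three distinct vertices of the copy of $\cM$ with $s_2=a$ and $s_1=b$. This contradicts Lemma~\ref{lem:pair}~(ii), and we conclude that $s_2\in\Delta$.

Suppose that $s_3\notin\Delta$. A vertex $X$ of $\Delta$ which vanishes on $s_1$ and $s_2$ has $X_{s_3}=X_g$ by Lemma~\ref{lem:P}~(ii), so $S_{s_3}=+$. The vertex opposite $s_1$ vanishes on $s_2$, and Proposition~\ref{prop:run}~(i) yields $S_{s_1}=-S_{s_3}=-$, a contradiction.

Therefore $\Delta$ contains $s_1,s_2,s_3$ and avoids $g$. By Lemma~\ref{lem:P}~(ii) and Proposition~\ref{prop:alt} it equals $\Delta_1$.
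\end{proof}

\subsection{Second main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $n=r$ and $j=r-4$, and form $\cN_j$ as in Lemma~\ref{lem:count} from the oriented matroid $\cN$ and the basis of Subsection~\ref{sub:exposed}. Since $\cP$ is Euclidean, so are $\cN$ and, by Theorem~\ref{thm:HW}, $\cN_j$. By Lemma~\ref{lem:P}~(iii) and Proposition~\ref{prop:mut}~(iv), at most three mutations of $\cN$ avoid $g$. Lemmas~\ref{lem:count} and~\ref{lem:gamma} show that at most $3+j=r-1$ mutations of $\cN_j$ avoid $g$.

The oriented matroid $\cN_j$ has $n+11+j=2r+7$ elements and rank $r+7$. So its dual is uniform and Euclidean of rank $r$, and in it at most $r-1$ mutations are adjacent to $g$.
\end{proof}

The oriented matroids $\cM^*$ and $\cN_j$ violate the second bound of Shannon.

\begin{corollary}
For every $k\ge4$ there is a uniform Euclidean oriented matroid of corank $k$ with an element that is avoided by at most $k-1$ mutations.
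\end{corollary}

\section{Concluding Remarks}

Let $L(r)$ be the least number of mutations adjacent to an element of a uniform Euclidean oriented matroid of rank $r\ge3$. Together with the lower bound of~\cite{Wi}, our results give
\[ L(3)=L(4)=3\qquad\text{and}\qquad 3\le L(r)\le r-1\quad\text{for } r\ge5. \]
So Shannon's bound extends to the Euclidean class only in rank at most $3$, where all oriented matroids are Euclidean. In particular, the intersection property which is assumed in~\cite{Wi} to obtain four mutations in rank $4$ cannot be dropped. Note that $\cM$ is not realizable, by Shannon's theorem, whereas $\cM\setminus g$ is.

We have not determined $L(r)$ for any $r\ge5$. Our construction saves one mutation, and we do not know how to save more.

\begin{problem}
Is $L(r)=3$ for all $r\ge3$? Is at least $r-L(r)$ unbounded?
\end{problem}

Shannon's two bounds add up to a total of $n$ simplicial cells. We have shown that each of them can fail on its own, which does not decide what happens to the sum.

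\begin{problem}
Does every uniform Euclidean oriented matroid on $n$ elements have at least $n$ mutations?
\end{problem}

\end{document}
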